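\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Hyperelliptic tangential and $d$-osculating covers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\head{1.1.} Let $(X,q)$ be an elliptic curve, with half-periods $\omega_0=q,\omega_1,\omega_2,\omega_3$, over an algebraically closed field $\KK$ of odd characteristic $p=2r+1$. A \emph{hyperelliptic cover} is a finite separable marked morphism $\pi:(\Gamma,P)\to(X,q)$, where $\Gamma$ is a smooth double cover of $\PP^1$ ramified at $P$. It is \emph{$d$-osculating} if the line $\pi^*H^1(X,O_X)$ lies in the $d$-th osculating space to $\Gamma\subset\Jac\Gamma$ at $P$, and in no earlier one. It is \emph{tangential} if $d=1$ (\textbf{2.2.}). Its \emph{type} $\gamma\in\mathbb N^4$ counts the Weierstrass points other than $P$ above each half-period. We put $\gamma^{(1)}=\sum\gamma_i=2g+1$, where $g$ is the genus, and $\gamma^{(2)}=\sum\gamma_i^2$.

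Over $\mathbb C$, hyperelliptic tangential covers are the spectral curves of the elliptic solutions of the Korteweg--de Vries equation (cf.\ \cite{AMM}, \cite{Kr}, \cite{TV}). There are finitely many of each degree \cite{TV}, and they are dense in the hyperelliptic locus \cite{CPP}. Treibich \cite{T1} posed the problem of constructing the $d$-osculating covers in every characteristic $\neq2$, and reduced it to finding rational curves on an anticanonical rational surface $\widetilde S$. For tangential covers of degree $n$ his necessary conditions read
\[
\tag{1}\gamma_0+1\equiv\gamma_1\equiv\gamma_2\equiv\gamma_3\equiv n\pmod 2,
\]
\[
\tag{2}\gamma^{(2)}\le 2n+1,\qquad \gamma^{(1)}\le p,
\]
and he treated the case $\gamma^{(2)}=2n+1$. In \cite{T2} he asks, over $\mathbb C$, whether covers exist in the other cases and how many a generic $X$ has. He gives the answer when $2n+1-\gamma^{(2)}\le8$ (see also \cite{CWW}).

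We answer both questions, for generic $X$, in every odd characteristic. I know of no earlier result there beyond the case $\gamma^{(2)}=2n+1$, not even finiteness. The results are arranged as follows.

\begin{enumerate}
\item In section \textbf{2.} we attach a polynomial of degree $p$ to each tangential cover and bound its roots. It follows that \emph{every elliptic curve, supersingular ones included, has finitely many hyperelliptic tangential covers of each degree} (\textbf{2.7.}).

\item In section \textbf{3.} we construct $d$-osculating covers of the Tate curve, and show that for $d=1$ the construction gives all of them (\textbf{3.6.}).

\item Section \textbf{4.} contains the main theorem. \emph{If $j(X)\notin\overline{\FF}_p$, the number of hyperelliptic tangential covers of degree $n$ and genus $g$ is}
\[
\sum m_1m_2\cdots m_g .
\]
\emph{The sum runs over the decompositions $n=k_1m_1+\dots+k_gm_g$ in positive integers, with $k_1<\dots<k_g$, such that $\pm k_1,\dots,\pm k_g$ are $2g$ distinct classes modulo $p$ and some $m_i$ is prime to $p$.} Theorem \textbf{4.2.} gives the number for each type. As a consequence, for $g\ge1$ the conditions (1) and (2) are sufficient, with two explicit exceptions (\textbf{4.3.}). The delicate step is to exclude multiplicities when $p$ divides some of the $m_i$ (\textbf{4.1.}).

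\item In section \textbf{5.} we prove that every hyperelliptic tangential cover lifts to characteristic zero, and that the above number is an upper bound for every $X$ (\textbf{5.1.}). We then find the odd primes of bad reduction (\textbf{5.2.}). The density theorem of \cite{CPP} fails in characteristic $p$, and we determine the closure, which has dimension $g$ instead of $2g-1$ (\textbf{5.3.}). At last, we show that Treibich's bound $2g+1\le p(2d-1)$ is sharp for every $d$ (\textbf{5.4.}).
\end{enumerate}

Without the conditions modulo $p$, the above sums are those of MacMahon \cite{Mac}. They also occur in counts of hyperelliptic curves on complex abelian surfaces (\cite{Ro}, \cite{BOPY}). Our use of the Tate curve is an algebraic form of the trigonometric limit of Calogero--Moser curves (cf.\ \cite{DP}). Taking critical values as coordinates goes back to \cite{MO}.

\section{Frobenius and hyperelliptic $d$-osculating covers}

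\head{2.1.} By a hyperelliptic curve we mean a smooth complete curve $\Gamma$ of genus $g\ge1$, with an involution $\tau$ such that $\Gamma/\tau\cong\PP^1$, and a fixed point $P$. We write $\Gamma\setminus\{P\}$ as $y^2=f(x)$, with $f$ monic of degree $2g+1$. Let $s$ be the square root of $x$ at $P$ for which $y\sim s^{2g+1}$, so that $1/s$ is a local parameter. A function is \emph{odd} if the involution changes its sign.

Let $U_l\in H^1(\Gamma,O_\Gamma)$ be the class of the polar part $s^{2l-1}$. It pairs with a regular differential $\theta$ by $\langle U_l,\theta\rangle=\Res_P(s^{2l-1}\theta)$. The classes $U_1,\dots,U_g$ form a basis, and $V^d=\langle U_1,\dots,U_d\rangle$ is the $d$-th osculating space (\cite{T1}, 2.3). We put $V^0=0$.

Fix a generator $\xi$ of $H^1(X,O_X)$ and define $c$ by $\Fr\xi=c\,\xi$, where $\Fr$ is the Frobenius operator.

\head{Definition 2.2.} \emph{A nonconstant marked morphism $\pi:(\Gamma,P)\to(X,q)$ from a hyperelliptic curve is a $d$-osculating map if $\pi^*\xi\in V^d\setminus V^{d-1}$, and a tangential map if $d=1$. It is called a cover if it is separable. Isomorphisms are taken over $X$ and preserve $P$.}

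\medskip
One always has $\pi\circ\tau=-\pi$ (\cite{T1}, 2.5), so the type is defined. The condition $\pi^*\xi\ne0$ is implicit in \cite{T1}. It does not follow from separability, as the Verschiebung of an ordinary curve shows.

For a tangential map we always rescale $(x,y)$ so that
\[
\pi^*\xi=U_1 .
\]
Then $y$ is unique, and $x$ is unique up to translation.

\head{2.3.} Cover $X$ by two symmetric affine open sets $X_0,X_1$, and represent $\xi$ by an odd cocycle $\zeta$. Gluing the $X_i\times\mathbb A^1$ by $T_0-T_1=\zeta$ gives an affine line bundle $S^\circ\to X$. It carries an involution lifting $-1$, for which the $T_i$ are odd. Write $\zeta^p-c\zeta=\phi_1-\phi_0$, with $\phi_i$ odd and regular on $X_i$. Then
\[
\Psi=T_i^p-cT_i+\phi_i
\]
is an odd regular function on $S^\circ$. In the notation of \cite{T1}, 3.2, we have $S^\circ=S\setminus C_o$, and $\Psi=0$ is the curve $C_{\mathbf p}$.

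\head{Lemma 2.4.} (cf.\ \cite{T1}, 2.6 \& 4.4) \emph{Let $\pi$ be a $d$-osculating map.}
\begin{enumerate}
\item \emph{$\pi$ has a unique equivariant lift $\iota:\Gamma\setminus\{P\}\to S^\circ$ with a pole of order $2d-1$ at $P$, and $2g+1\le p(2d-1)$.}
\item \emph{If $d=1$, then $\psi:=\Psi\circ\iota=yH(x)$ with $H$ monic, and}
\[
F:=\psi^2=fH^2=x^p-2c\,x^{r+1}+(\text{terms of degree}\le r).
\]
\emph{Moreover $\iota$ is birational onto its image, and $\pi$ has no nontrivial automorphism.}
\end{enumerate}

\head{Proof.} The class $\pi^*\xi$ is that of a polar part $A(s)$, with $A$ an odd polynomial of degree $2d-1$. With the appropriate sign convention for $\zeta$, this says that $\pi$ has a lift with polar part $A(s)$ at $P$. Averaging makes the lift equivariant. Two such lifts differ by an odd function with a single pole of order $<2g+1$, so they coincide.

The function $\psi=A^p-cA+O(1/s)$ is odd and regular outside $P$. Hence $\psi=yH(x)$, which gives the inequality. For $A=s$, squaring gives the shape of $F$. In that case $\iota^*C_o=P$ is a reduced point, so $\iota$ is birational onto its image. An automorphism of $\pi$ preserves $\iota$, by uniqueness, and is therefore trivial. $\blacksquare$

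\head{Proposition 2.5.} \emph{Let $K$ be an algebraically closed non-archimedean valued field of characteristic $p$, with valuation ring $\oo$ and residue field $\kappa$. Suppose that $X/K$ has a Weierstrass model $\mathcal X$ over $\oo$, and that $\xi$ generates $H^1(\mathcal X,O)$. Let $F$ be the polynomial of a tangential map to $X$.}
\begin{enumerate}
\item \emph{If $F(0)=0$, then $F\in\oo[x]$.}
\item \emph{If the closed fiber of $\mathcal X$ is nodal and $c=1$, then after a translation of $x$ the polynomial $F$ reduces to $F_0:=x(x^r-1)^2$.}
\end{enumerate}

\head{Proof.} We carry out \textbf{2.3.} over $\oo$.

(1) Suppose that a root of $F$ of largest absolute value is $a^2$, with $|a|>1$. Put $x_1=a^{-2}x$, $\psi_1=a^{-p}\psi$ and $F_1(x_1)=\psi_1^2$. Then $F_1$ is monic and integral, and its reduction $\overline F_1$ has at least two distinct roots. Since $\overline F_1$ has odd degree, the Gauss valuation of $K(x_1)$ extends to $K(\Gamma)$ with residue field $L=\kappa(x_1,\overline\psi_1)$, quadratic over $\kappa(x_1)$.

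As $\mathcal X$ is proper, this valuation has a center in one of the two charts. For that chart $|\phi_i|\le1$. The equality $\psi=T_i^p-cT_i+\phi_i$, with $|\psi|=|a|^p>1$, forces $|T_i|=|a|$ and
\[
\overline\psi_1=\big(\overline{T_i/a}\big)^p .
\]
Hence $d\overline F_1=0$. Being monic of degree $p$, the polynomial $\overline F_1$ then has a single root, a contradiction.

(2) Assume $F(0)=0$ and use the same valuation with $a=1$. Now $|T_i|\le1$, and we get an $L$-point of the closed fiber of $S^\circ$. Pull this fiber back to the normalization $\PP^1$ of the nodal cubic. It becomes $\PP^1\times\mathbb A^1$, with an odd fiber coordinate $T$. The difference $\Psi-(T^p-T)$ is an odd regular function on $\PP^1$, so
\[
\tag{3}\Psi=T^p-T .
\]
Our $L$-point lifts to this surface, whence $\overline\psi=T^p-T$ with $T\in L$. Since $[L:\kappa(\overline\psi)]=p$, we have $L=\kappa(T)$.

Thus $\overline F$ has only one root of odd multiplicity, which we move to $0$. Then $\overline\psi$ is a monic polynomial in $s=\sqrt x$, and $\overline\psi^{\,2}-(s^p-s)^2$ has degree $<p$ by \textbf{2.4.} It follows that $\overline\psi=s^p-s$ and $\overline F=F_0$. $\blacksquare$

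\head{Definition 2.6.} \emph{Let $\mathcal B=\operatorname{Spec}\ZZ[\frac12,\lambda,\frac1{\lambda(1-\lambda)}]$ be the base of the Legendre family, with a fixed generator $\xi$. We let $\mathcal M=\mathcal M(n,\gamma)$ denote the $\mathcal B$-scheme of pairs $(f,\pi)$ such that: $f$ is monic and separable of degree $\gamma^{(1)}$, with $f(0)=0$; and $\pi$ is a separable marked morphism from $y^2=f(x)$ to the Legendre curve, of degree $n$ and type $\gamma$, with $\pi^*\xi=U_1$.}

\medskip
This scheme is separated and of finite type. By \textbf{2.4.}(2), each tangential cover gives exactly $2g+1$ points in a geometric fiber, one for each root of $f$.

\head{Theorem 2.7.} \emph{Every elliptic curve over $\KK$ has finitely many hyperelliptic tangential covers of each degree.}

\head{Proof.} By \textbf{2.4.} there are finitely many possible types. Take an irreducible component of the fiber of $\mathcal M$ at $X$, and let $K$ be an algebraic closure of its function field. By \textbf{2.5.}(1), the roots of the generic $f$ are integral for every rank one valuation of $K$ that is trivial on $\KK$. So they lie in $\KK$. Hence only finitely many curves $\Gamma$ occur. For each of them, the degree is a positive definite quadratic form on the lattice $\operatorname{Hom}(\Jac\Gamma,X)$. $\blacksquare$

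\section{The Tate curve set up}

\head{3.1.} Let $K$ be an algebraic closure of $\KK((t))$, with valuation ring $\oo$ and maximal ideal $\mm$. Let $X_t=K^*/t^{\ZZ}$ be the Tate curve, with coordinate $w$ and half-periods
\[
(\omega_0,\omega_1,\omega_2,\omega_3)=(1,-1,\sqrt t,-\sqrt t).
\]
We choose $\xi$ with $\langle\xi,d\log w\rangle=2$. Then $c=1$, and \textbf{2.5.}(2) applies.

Fix $b_1,\dots,b_g\in\KK^*$ with distinct squares. Over $R=\KK[[\eta_1,\dots,\eta_g,\ep_1,\dots,\ep_g]]$ consider the curve
\[
\mathcal C:\quad y^2=x\prod_{i=1}^g\big((x-b_i^2-\eta_i)^2-\ep_i\big).
\]
Its closed fiber is the $s$-line with $b_i$ glued to $-b_i$, and $\ep_i$ is the smoothing parameter of this node. A \emph{smooth fiber} of $\mathcal C$ is obtained by giving values in $\mm$ to the variables, with all $\ep_i\ne0$. We use the following standard facts on degenerating Jacobians (\cite{Mu}; \cite{FC}, III, \S\S7--9).

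\begin{enumerate}
\item[(a)] The formal completion of $\operatorname{Pic}^0(\mathcal C/R)$ is a split torus, with coordinates $w_1,\dots,w_g$. Modulo the $\ep_j$, the Abel map is $w_i=(s+\tilde b_i)/(s-\tilde b_i)$, where $\tilde b_i=\sqrt{b_i^2+\eta_i}$ lifts $b_i$. The forms $d\log w_i$ give a basis $\theta_i$ of the regular differentials. As for any split torus, the dual basis of the Lie algebra $H^1(\mathcal C,O)$ is fixed by $\Fr$.

\item[(b)] There is a symmetric period matrix $(Q_{ij})$, with $Q_{ii}\in\ep_iR^*$ and $Q_{ij}\in R^*$ for $i\ne j$. The polarized Jacobian of a smooth fiber is the quotient of $(K^*)^g$ by the lattice spanned by the columns. The $2$-torsion of the generic Jacobian has the same description, compatibly with the Galois action and with specialization.

\item[(c)] Homomorphisms between such quotients are the homomorphisms of tori that preserve the lattices.

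\item[(d)] Let $\partial$ be a continuous derivation of $R$. Up to a fixed sign, $\partial\log Q_{ij}$ is the pairing of $\theta_i\theta_j$ with the Kodaira--Spencer class of $\partial$.
\end{enumerate}

\head{Lemma 3.2.} \emph{Let $\Gamma$ be a smooth fiber of $\mathcal C$. The marked morphisms $\pi:\Gamma\to X_t$ correspond bijectively to the pairs $(k,m)\in\ZZ^g\times\ZZ^g$ satisfying}
\[
\tag{4}\Phi_i:=\prod_jQ_{ij}^{m_j}=t^{k_i}\qquad(i=1,\dots,g).
\]
\emph{One has $|\ep_i|^{m_i}=|t|^{k_i}$, and}
\[
\deg\pi=\sum k_im_i,\qquad \pi^*d\log w=\sum m_i\theta_i,\qquad\langle\pi^*\xi,\theta_i\rangle=2k_i .
\]
\emph{In particular, $\pi$ is separable if and only if some $m_i$ is prime to $p$.}

\head{Proof.} By (c), the homomorphism $\pi_*:\Jac\Gamma\to X_t$ is given by a character $\prod w_i^{m_i}$ that preserves the lattices. This condition is (4). The dual homomorphism $\pi^*$ is $w\mapsto(w^{k_i})_i$. The formulas follow by composing and differentiating these two maps. $\blacksquare$

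\head{Lemma 3.3.} \emph{Put $\delta_i=\sqrt{\ep_i}$. Let $P_0$ and $P_i^\pm$ be the Weierstrass points $x=0$ and $x=b_i^2+\eta_i\pm\delta_i$. For each $m$ there are elements $\Xi_i\in\delta_i^{m_i}R^*$, with $\Xi_i^2=\Phi_i$, such that at every solution of \textup{(4)}}
\[
\pi(P_0)=(-1)^{\sum m_j},\qquad\pi(P_i^+)=\Xi_i,\qquad\pi(P_i^-)=(-1)^{m_i}\Xi_i .
\]

\head{Proof.} Units of $R$ have square roots in $R$. So a $2$-torsion point is represented by $\big(\pm\prod_l\sqrt{Q_{jl}}^{\,n_l}\big)_j$ with $n_l\in\{0,1\}$, and the substitution $\delta_l\mapsto-\delta_l$ moves it if and only if $n_l=1$.

No such substitution moves $P_0$, and on the closed fiber $P_0$ is the point $s=0$. Hence its Abel image is $(-1,\dots,-1)$. Only the $i$-th substitution moves $P_i^+$, and it sends it to $P_i^-$. Hence the Abel image of $P_i^+$ is $(\pm\sqrt{Q_{ji}})_j$, and that of $P_i^-$ differs from it by the sign of the $i$-th coordinate. Now apply $\prod w_j^{m_j}$. $\blacksquare$

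\head{Lemma 3.4.} \emph{Let $A\in\KK[s]$ be an odd polynomial with $A'(b_i)\ne0$ for all $i$. The equations}
\[
\Res_P\big(A(s)\,\theta_i\big)=2A(b_i)\qquad(i=1,\dots,g)
\]
\emph{determine the $\eta_i$ as power series in the $\ep_j$. They thus define a formal polydisc $\Delta=\Delta(A,b)$, with ring $\KK[[\ep_1,\dots,\ep_g]]$.}

\head{Proof.} By (a), the left side is $2A(\tilde b_i)$ modulo the $\ep_j$. Apply the implicit function theorem. $\blacksquare$

\medskip
To record types we use variables $Y_0,\dots,Y_3$, and put $Y^\gamma=\prod Y_i^{\gamma_i}$. For positive integers $k,m$, let $(Y,Y')$ be $(Y_0,Y_1)$ if $k$ is even and $(Y_2,Y_3)$ if $k$ is odd. Define
\[
M_{k,m}=\begin{cases}m\,YY'&\text{if $m$ is odd},\\[2pt] \frac m2\,(Y^2+Y'^2)&\text{if $m$ is even}.\end{cases}
\]

\head{Proposition 3.5.} \emph{In the situation of \textbf{3.4.}, let $k_i,m_i$ be positive integers with $A(b_i)=k_i$ in $\KK$. Every solution of \textup{(4)} in $\Delta(K)=\mm^g$ gives a morphism $\pi$ for which $\pi^*\xi$ is the class of $A(s)$. Counting solutions with multiplicity,}
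\[
\sum_{\text{solutions}}Y^{\text{type}(\pi)}=Y_\nu\prod_{i=1}^gM_{k_i,m_i},
\]
\emph{where $\nu\in\{0,1\}$ is the parity of $\sum m_i$.}

\head{Proof.} At a solution no $\ep_i$ vanishes. The classes $\pi^*\xi$ and $[A(s)]$ have the same pairing with each $\theta_i$, so they are equal.

When $m_i$ is even, $\Xi_i$ belongs to $R$, and the $i$-th equation splits into the two equations $\Xi_i=\pm t^{k_i/2}$. Fix these signs. Put $n_i=m_i$ if $m_i$ is odd, and $n_i=m_i/2$ otherwise. We get $g$ equations in $\KK[[\ep,\sqrt t\,]]$, which generate the ideal $(\ep_1^{n_1},\dots,\ep_g^{n_g})$ modulo $\sqrt t$. The quotient is a complete intersection, free of rank $\prod n_i$ over $\KK[[\sqrt t\,]]$. So there are $\prod n_i$ solutions, with multiplicity. Their common type is given by \textbf{3.3.} Summing over the signs gives the formula. $\blacksquare$

\medskip
Call a pair $(k,m)$ of vectors of positive integers \emph{admissible} if $k_1<\dots<k_g$ and $\pm k_1,\dots,\pm k_g$ are $2g$ distinct classes modulo $p$. We then write $\Delta_k$ for the polydisc with $A=s$ and $b_i=k_i\bmod p$.

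\head{Proposition 3.6.} \emph{Isomorphism classes of tangential maps to $X_t$ correspond bijectively to the data of an admissible pair $(k,m)$ and a solution of \textup{(4)} in $\Delta_k(K)$.}

\head{Proof.} By \textbf{3.5.} such data give a tangential map. Conversely, let $\pi$ be a tangential map. By \textbf{2.5.}(2) we may assume that $F$ reduces to $F_0=x\prod_{a=1}^r(x-a^2)^2$. Exactly one root of $F$ reduces to the simple root of $F_0$. Moving it to $0$ makes the coordinate $x$ unique.

Each double root of $F_0$ lifts either to a root of $H$ or to two distinct roots of $f$. Hence $\Gamma$ is a smooth fiber of $\mathcal C$, for some $b_1,\dots,b_g\in\FF_p^*$ that are unique up to order and signs. Let $(k,m)$ be given by \textbf{3.2.} Then
\[
2k_i=\langle U_1,\theta_i\rangle\equiv2b_i\pmod\mm .
\]
So $k_i=b_i$ in $\FF_p$, and our fiber lies on $\Delta(s,b)$.

In particular $k_i\ne0$, and $m_i$ has the sign of $k_i$. Replacing $b_i$ by $-b_i$ inverts $w_i$, and changes the signs of $k_i$ and $m_i$. Therefore exactly one choice of order and signs makes $(k,m)$ admissible. $\blacksquare$

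\section{The hyperelliptic tangential covers of a generic elliptic curve}

\head{Proposition 4.1.} \emph{Let $(k,m)$ be admissible, with some $m_i$ prime to $p$. Then every solution of \textup{(4)} in $\Delta_k(K)$ is simple. Furthermore, the fiber of $\mathcal M$ at $X_t$ is reduced.}

\head{Proof.} \emph{Step 1: critical values.} On $\Delta_k$ the coordinates of $U_1$ lie in $\FF_p$, so $\Fr U_1=U_1$ by (a). Hence there is a function $\psi=yH=s^p-s+O(1/s)$ over the whole ring $\KK[[\ep]]$. The polynomial $F=\psi^2$ has the shape given in \textbf{2.4.}, with $c=1$, and reduces to $F_0$.

The derivative $F'$ has degree $r$, is divisible by $H$, and reduces to $1-x^r$. Therefore
\[
F'=HD,\qquad D=-\prod_{i=1}^g(x-\lambda_i),\qquad d\psi=\frac{D\,dx}{2y},
\]
where $\lambda_i$ reduces to $b_i^2$. Since $\lambda_i\equiv b_i^2+\eta_i$ modulo $\ep_i$, the critical value $v_i=F(\lambda_i)$ is $\ep_i$ times a unit. So $v_1,\dots,v_g$ are coordinates on $\Delta_k$.

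Write $\theta_j=B_j(x)\,dx/y$ and $\theta=\sum m_j\theta_j=B(x)\,dx/y$. The $B_j$ form a basis of the polynomials of degree $<g$. The equality $\langle U_1,\theta_j\rangle=2k_j$ says that the coefficient of $x^{g-1}$ in $B_j$ is $-k_j$.

A derivation $\partial$ of the base, extended by $\partial x=0$, has the lift
\[
\widetilde\partial=\partial-\frac{\partial F}{F'}\,\frac d{dx},
\]
which kills $\psi$ and commutes with $\tau$. On a smooth fiber it is regular at the affine points where $d\psi\ne0$. It is also regular at $P$, because $\deg\partial F\le r$. At the two points above $\lambda_i$ its polar part is
\[
-\frac{\partial v_i}{F''(\lambda_i)(x-\lambda_i)}\,\frac d{dx}.
\]
These polar parts represent the Kodaira--Spencer class. So (d) gives the following form of Rauch's variational formula:
\[
\tag{5}d\log\Phi_j=\sum_i\mu_i\,B_j(\lambda_i)\,B(\lambda_i)\,dv_i,\qquad\mu_i=\frac{\pm2}{F''(\lambda_i)f(\lambda_i)} .
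\]
The matrix $\big(B_j(\lambda_i)\big)$ is invertible. Hence a solution is simple as soon as no $B(\lambda_i)$ vanishes.

Fix a solution. Its coordinates generate a finite extension $\KK((u))$ of $\KK((t))$, over which $\pi$ is defined. Let $\partial=d/du$, also written with a dot. The elements $\dot t,\dot v_1,\dots,\dot v_g$ are not all zero, since otherwise $t$ and the $\ep_i$ would lie in $\KK((u^p))$.

\smallskip
\emph{Step 2: the case $\dot t\ne0$.} Differentiate (4) and use (5). By linearity, for every monic polynomial $C$ of degree $g-1$,
\[
\sum_i\mu_i\,C(\lambda_i)\,B(\lambda_i)\,\dot v_i=-\dot t/t .
\]
Taking $C=\prod_{j\ne i}(x-\lambda_j)$ shows that $B(\lambda_i)\ne0$. So the solution is simple.

\smallskip
\emph{Step 3: the case $\dot t=0$ does not occur.} Suppose that $\dot t=0$, and choose $i$ with $\dot v_i\ne0$. The curve $X_t$ is now defined over the constants of $\partial$. Hence there is an odd function $\chi$ on $\Gamma$ such that
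\[
\widetilde\partial(\pi^*h)=\chi\cdot\pi^*(dh/d\log w)
\]
for every function $h$ on $X_t$ defined over $\KK((t))$. It has at most simple poles above the $\lambda_j$, and no other pole. Then $D\chi$ is odd, with a single pole at $P$ of order $\le2g$. Thus $\chi=0$, and $\widetilde\partial$ kills every $\pi^*h$.

The derivations $\widetilde\partial$ and $d/d\psi$ commute, since their bracket kills $\psi$ and the base field. Writing $d\log w=h_1\,dh_2$, we conclude that $\widetilde\partial$ kills
\[
W:=\theta/d\psi=2B/D .
\]

As $F''(\lambda_i)$ is a unit, there is a coordinate $z$ of $\KK[[u]][[x-\lambda_i]]$ with $F=v_i+z^2$. Then $\widetilde\partial z=-\dot v_i/2z$. Expand $W=\sum_{j\ge-1}W_jz^j$, with $W_j\in\KK[[u]]$. The equation $\widetilde\partial W=0$ reads
\[
j\,\dot v_i\,W_j=2\dot W_{j-2}.
\]
Starting from $W_{-3}=0$, we find $W_{-1}=W_1=\dots=W_{p-2}=0$.

Now reduce modulo $u$ and put $s=b_i+\sigma$. Then $\overline z=\pm(\sigma^p-\sigma)$ is an odd function of $\sigma$, and
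\[
\overline W(s)=\sum_jm_j\Big(\frac1{s-b_j}-\frac1{s+b_j}\Big).
\]
The rational function $\overline W(b_i+\sigma)-\overline W(b_i-\sigma)$ therefore vanishes to order at least $p$ at $\sigma=0$. Its poles are simple and lie in $\FF_p^*$, so it has at most $p-1$ of them. Hence it is zero.

Thus $\overline W$ is invariant under $s\mapsto2b_i-s$. It is also even, so it is invariant under translation by $2b_i$, and hence by all of $\FF_p$. Since it has no pole at $0$, it has no pole at all. Then $p$ divides every $m_j$, contrary to the hypothesis.

\smallskip
\emph{Step 4: the fiber of $\mathcal M$.} Consider a first order deformation of $(f,\pi)$ in this fiber, and denote it by a dot. The relation $\Fr U_1=U_1$ persists, so $F=fH^2$ deforms, with $\deg\dot F\le r$ and $H\mid\dot F$. Since the target is fixed, the function $\chi$ is defined and vanishes, as in Step 3. Its polar parts give $\dot F(\lambda_i)B(\lambda_i)=0$.

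By Step 2 we get $\dot F(\lambda_i)=0$, so $\dot F$ is a constant multiple of $F'$. The roots of $f$ are simple roots of $F$, and $f(0)=0$ on $\mathcal M$. Hence $\dot F=0$, and so $\dot f=0$. Finally, a marked morphism from a fixed curve to $X_t$ is rigid, because $H^0(\Gamma,O_\Gamma(-P))=0$. $\blacksquare$

\medskip
For $(n,\gamma)$ satisfying (1), with $\gamma^{(1)}=2g+1$, let $E_p(n,\gamma)$ be the coefficient of $t^nY^\gamma$ in
\[
(Y_0+Y_1)\prod_{a=1}^{r}\Big(1+\sum_{\substack{k,m\ge1\\ k\equiv\pm a\ (p)}}M_{k,m}\,t^{km}\Big).
\]
Put
\[
N_p(n,\gamma)=E_p(n,\gamma)-p^g\,E_p(n/p,\gamma),
\]
the last term being zero unless $p$ divides $n$.

\head{Theorem 4.2.} \emph{Let $j(X)\notin\overline{\FF}_p$. The degree and type of any hyperelliptic tangential cover of $X$ satisfy \textup{(1)}, and there are exactly $N_p(n,\gamma)$ such covers of degree $n$ and type $\gamma$. For each $n$, the same holds for all but finitely many $j(X)\in\overline{\FF}_p$.}

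\head{Proof.} All elliptic curves with transcendental invariant, with any ordering of their half-periods, lie over the generic point of $\mathcal B\otimes\FF_p$. By \textbf{2.6.} and \textbf{2.7.} they have the same number of covers. By constructibility, so do the curves over a dense open subset. We may therefore take $X=X_t$.

By \textbf{3.5.}, \textbf{3.6.} and \textbf{4.1.}, the covers are counted by
\[
\sum Y_\nu\prod_iM_{k_i,m_i}\,t^{k_im_i},
\]
summed over the admissible pairs with $m\not\equiv0$ modulo $p$. In each monomial of this sum, $n$, $\gamma_1$, $\gamma_2$ and $\gamma_3$ have the parity of the number of indices $i$ with $k_im_i$ odd. This gives (1). Replacing $Y_\nu$ by $Y_{1-\nu}$ violates (1), so we may replace $Y_\nu$ by $Y_0+Y_1$.

The sum over all admissible pairs then gives $E_p(n,\gamma)$. Since $M_{k,pm}=pM_{k,m}$, the pairs with $m\equiv0$ contribute $p^gE_p(n/p,\gamma)$. $\blacksquare$

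\medskip
Setting all $Y_i=1$ in the displayed sum gives the formula of the introduction.

\head{Corollary 4.3.} \emph{Let $j(X)\notin\overline{\FF}_p$ and $\gamma^{(1)}\ge3$. Then $X$ has a hyperelliptic tangential cover of degree $n$ and type $\gamma$ if and only if \textup{(1)} and \textup{(2)} hold and we are in neither of the following cases:}
\begin{enumerate}
\item[(i)] \emph{$\gamma^{(1)}=3$ and $p$ divides $n$;}
\item[(ii)] \emph{$\gamma_1=\gamma_2=\gamma_3=0$ and $n\equiv2\pmod4$.}
\end{enumerate}

\head{Proof.} Put
\[
\alpha=\tfrac{\gamma_2+\gamma_3}2,\quad\alpha'=\tfrac{|\gamma_2-\gamma_3|}2,\quad\beta=\tfrac{\gamma_0+\gamma_1-1}2,\quad\beta'=\tfrac{|\gamma_0-\gamma_1|-1}2 .
\]
Suppose that an admissible pair contributes to the type $\gamma$. Then $\alpha$ of the $k_i$ are odd, and at least $\alpha'$ of these have $m_i$ even. Likewise $\beta$ of the $k_i$ are even, and at least $\beta'$ of these have $m_i$ even. The $k_i$ being distinct,
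\[
n\ge n_0:=\alpha^2+\alpha'^2+\beta(\beta+1)+\beta'(\beta'+1)=\tfrac12(\gamma^{(2)}-1).
\]
Admissibility gives $g\le r$, so (2) holds. If $g=1$, then $n=k_1m_1$ is prime to $p$. If $\gamma_1=\gamma_2=\gamma_3=0$, then all $k_i$ and $m_i$ are even, so $4$ divides $n$.

Conversely, relabel $\omega_1,\omega_2,\omega_3$ so that $\gamma_2\ge\gamma_1,\gamma_3$. Take for the $k_i$ the numbers $1,3,\dots,2\alpha-1$ and $2,4,\dots,2\beta$. They are smaller than $p$, and an odd one and an even one add up to at most $2g-1<p$. So they satisfy the admissibility condition. Take $m_i=2$ for the first $\alpha'$ odd ones and the first $\beta'$ even ones, and $m_i=1$ for the others. This pair contributes to degree $n_0$ and type $\gamma$. In particular $n-n_0$ is even.

If $\alpha>0$, add $n-n_0$ to the $m_i$ with $k_i=1$. Otherwise $\gamma_1=\gamma_2=\gamma_3=0$ and $4$ divides $n-n_0$, and we add $(n-n_0)/2$ to the $m_i$ with $k_i=2$. No parity changes, so the new pair contributes to $(n,\gamma)$. Some $m_i$ is prime to $p$: for $g\ge2$ because one of them is still $1$ or $2$, and for $g=1$ because $p\nmid n$. $\blacksquare$

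\medskip
In \cite{T1} singular curves $\Gamma$ are allowed, and the type is given by the multiplicities of $\iota(\Gamma)$ at the four fixed points of $S^\circ$. We now compare the two settings. Recall that $\widetilde S$ is the minimal resolution of the quotient of $S$ by its involution. The class $\Lambda(n,1,1,\gamma)$ of \cite{T1}, 5.2, corresponds to invariant curves of degree $n$ over $X$ that meet $C_o$ once, above $q$, and have multiplicities $\gamma_i$ at those points.

\head{Corollary 4.4.} \emph{Let $j(X)\notin\overline{\FF}_p$.}
\begin{enumerate}
\item \emph{The minimal-hyperelliptic tangential covers of \cite{T1} are smooth. They are exactly the covers counted in \textbf{4.2.}, with the same types.}
\item \emph{For $n\ge1$, the class $\Lambda(n,1,1,\gamma)$ contains exactly $\sum_{p^e\mid n}N_p(n/p^e,\gamma)$ irreducible rational curves.}
\end{enumerate}

\head{Proof.} We may take $X=X_t$. Let $\pi$ be a tangential map. The function $\Psi$ vanishes at the fixed points of $S^\circ$. The zeros of $\psi$ are the Weierstrass points other than $P$, where they are simple, and the points above the roots of $H$. We claim that $\iota$ sends none of the latter to a fixed point.

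The morphism $\pi$ extends, through $\operatorname{Pic}^0$, to the smooth locus of the model $y^2=f(x)$ over $\oo$. So does $\iota$, away from $P$, since $T_i$ is integral over $\oo[\psi,\phi_i]$. On the closed fiber (3) gives $T^p-T=s^p-s$, and $T$ is odd, so $T=s$. A point above a root of $H$ reduces to a smooth point with $s\ne0$, whereas fixed points have $T=0$. This proves the claim. In particular the two notions of type agree.

(1) Suppose that $\pi$ is the normalization of a tangential cover $y^2=fG^2$. Then $\iota$ and $\psi$ descend to that curve. So $G$ divides $H$, and the points above the roots of $G$ go to fixed points. By the claim, $G$ is constant.

(2) By \textbf{2.4.} and the claim, distinct tangential maps of degree $n$ and type $\gamma$ give distinct rational curves in this class. Conversely, an irreducible rational curve in the class meets one component of the branch divisor transversally, at a single point. Its preimage in $S$ is therefore irreducible, and the normalization of that preimage is a tangential map.

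Finally, a tangential map is uniquely the composite of a separable map and a Frobenius morphism $X^{(1/p^e)}\to X$. The latter is bijective on half-periods, and also on $H^1(O)$ since $X$ is ordinary. Apply \textbf{4.2.} to $X^{(1/p^e)}$. $\blacksquare$

\head{Remark 4.5.}
(1) For $n=7$ and $\gamma=(2,1,1,1)$ one finds $N_p=0,12,15$ for $p=3,5,7$, and $N_p=18$ for $p\ge11$. The last value is the one given by the formula of \cite{T2} over $\mathbb C$.

(2) Let $\theta_X$ be a nonzero regular differential on $X$. For a tangential cover, $\langle U_1,\pi^*\theta_X\rangle=n\langle\xi,\theta_X\rangle$. So $\pi$ is ramified at $P$ exactly when $p$ divides $n$. By \textbf{4.3.} such covers exist for $p\ge5$. The bound $\rho\le2d-1$ on the ramification index, stated in \cite{T1}, 4.3, thus needs a restriction in positive characteristic. We have not used it.

\section{On liftings, density and covers of arbitrary osculating order}

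\head{Theorem 5.1.} \emph{The morphism $\mathcal M\to\mathcal B$ is flat at every point of characteristic $p$. Consequently, for every elliptic curve $X$ over $\KK$:}
\begin{enumerate}
\item \emph{$X$ has at most $N_p(n,\gamma)$ hyperelliptic tangential covers of degree $n$ and type $\gamma$;}
\item \emph{given a lifting of $X$ to a complete discrete valuation ring with residue field $\KK$, each of these covers lifts to a tangential cover over a finite extension of the ring.}
\end{enumerate}

\head{Proof.} The polynomials $f$ with $f(0)=0$ form a smooth $\mathcal B$-scheme of relative dimension $2g$. Over it, the scheme of marked morphisms is locally defined by $h^1\big(\pi^*T_X(-P)\big)=g$ equations in a smooth scheme of relative dimension $h^0\big(\pi^*T_X(-P)\big)=0$ (\cite{Ko}, I.2.17 and II.1.7). The condition $\pi^*\xi=U_1$ adds $g$ equations.

So $\mathcal M$ is locally defined by $2g$ equations in relative dimension $2g$. Its fibers in characteristic $p$ are finite by \textbf{2.7.} Hence it is a flat relative complete intersection there.

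After base change to a complete discrete valuation ring with residue field $\KK$, each point of the closed fiber lies on its own connected component, which is finite and flat. This proves (2). Applied to the completed local ring of the $\lambda$-line over $\KK$, it proves (1). $\blacksquare$

\medskip
For $p>n$ the number $N_p(n,\gamma)$ does not depend on $p$; call it $N_0(n,\gamma)$. By constructibility over $\mathcal B$, it is also the number of covers of a generic elliptic curve in characteristic zero. We say that a cover over a valued field has \emph{good reduction} if it extends over the valuation ring, with a hyperelliptic tangential cover as closed fiber.

\head{Corollary 5.2.} \emph{Let $X$ be an elliptic curve over an algebraically closed valued field of characteristic zero and residue characteristic $p$. Assume that $X$ has good reduction, and that the reduction of $j(X)$ is not in $\overline{\FF}_p$.}
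\begin{enumerate}
\item \emph{Exactly $N_p(n,\gamma)$ of its $N_0(n,\gamma)$ covers of degree $n$ and type $\gamma$ have good reduction.}
\item \emph{Let $g\ge2$ and $n\ge\binom{g+1}2$. All its covers of genus $g$ and degree $n$ have good reduction if and only if $p>n-\binom{g-1}2$.}
\end{enumerate}

\head{Proof.} By \textbf{4.1.} and \textbf{5.1.}, $\mathcal M$ is \'etale above the generic point of $\mathcal B\otimes\FF_p$. So (1) follows from Hensel's lemma.

Suppose that $p>n-\binom{g-1}2$. Every decomposition $n=\sum k_im_i$ with $0<k_1<\dots<k_g$ then has $k_{g-1}+k_g<p$ and $m_g<p$. Hence $N_p=N_0$ in genus $g$.

Suppose that $p\le n-\binom{g-1}2$. If $p<2g+1$, covers exist and none has good reduction. Otherwise $k=(1,\dots,g-1,p-g+1)$ has sum at most $n$, so it occurs in a decomposition of $n$. That decomposition is not admissible. $\blacksquare$

\medskip
Let $\mathcal H_g$ be the moduli space of pairs $(\Gamma,P)$ of genus $g$, which has dimension $2g-1$. Let $Z_g\subset\mathcal H_g$ be the closed subset where $\Fr V^1\subset V^1$.

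The relation $\Fr U_1=cU_1$ means that some function $yH(x)$ equals $s^p-cs+O(1/s)$. Equivalently, $fH^2=x^p-2cx^{r+1}+O(x^r)$. Thus $Z_g$ consists of the curves of genus $g$ birational to
\[
y^2=x^p+h(x),\qquad\deg h\le\tfrac{p+1}2,
\]
marked at infinity. It contains every hyperelliptic tangential cover of genus $g$, of any elliptic curve.

\head{Theorem 5.3.} \emph{For $1\le g\le r$, the locus $Z_g$ has pure dimension $g$. For any ordinary $X$, it is the Zariski closure of the set of hyperelliptic tangential covers of $X$ of genus $g$.}

\head{Proof.} Write $f=x\prod\big((x-\beta_i)^2-\ep_i\big)$. Let $\widehat Z$ be the variety of tuples $(\beta,\ep,H)$, with $H$ monic of degree $r-g$ and $\deg(fH^2-x^p)\le r+1$. It is a weighted cone, defined by $r-1$ equations in $r+g$ variables. Its open subset where $f$ is separable maps onto $Z_g$, and the fibers are finite unions of $\mathbb G_m$-orbits.

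Let $Z'$ be a component of $\widehat Z$. Its dimension is at least $g+1$, so it contains a nonzero point with $\ep=0$. At that point $yH$ is a polynomial in $s$, hence equals $s^p-cs$. We have $c\ne0$, because $fH^2\ne x^p$. After rescaling, $c=1$ and $fH^2=F_0$. So the $\beta_i$ are distinct squares $b_i^2$, with $b_i\in\FF_p^*$.

The polynomial $H$ is determined by $f$, being the polynomial part of $s^p/y$. Hence the completed local ring of $Z'\cap\{c=1\}$ at our point is a quotient of $R$, of dimension at least $g$. Over it $\Fr U_1=U_1$, so by (a) the coordinates of $U_1$ are the constants $2b_i$. This ring is therefore that of $\Delta=\Delta(s,b)$. In particular $\dim Z'=g+1$, which proves the first assertion.

Let $\mathcal Y\subset Z_g$ be the closure of the covers of $X$. Since $X$ is ordinary, infinitely many non-isomorphic curves $X'$ have an isogeny to $X$ of degree prime to $2p$. Composing with such an isogeny preserves separability and osculating order. By \textbf{5.1.}, each component of $\mathcal M\otimes\KK$ is a curve dominating the $\lambda$-line. So it has infinitely many points mapping to $\mathcal Y$, and maps into $\mathcal Y$. Hence all covers of $X_t$ lie in $\mathcal Y(K)$.

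It remains to show that no nonzero power series on $\Delta$ vanishes at all these covers. Take $m_i=1$, and any positive $k_i\equiv b_i$ modulo $p$. By \textbf{3.5.} there is a cover on $\Delta$ with $|\ep_i|=|t|^{k_i}$. A nonzero power series has a single monomial of least $k$-weight for all $k$ in some nonempty open cone of positive vectors. This cone meets every class modulo $p$, and the series does not vanish at the corresponding cover. So the image of $Z'$ lies in $\mathcal Y$. $\blacksquare$

\head{Theorem 5.4.} \emph{Let $X$ be ordinary and $d\ge1$. Let $\gamma\in\mathbb N^4$ satisfy $\gamma_0+1\equiv\gamma_1\equiv\gamma_2\equiv\gamma_3\pmod2$. Then $X$ has a smooth hyperelliptic $d$-osculating cover of type $\gamma$ if and only if}
\[
2d+1\le\gamma^{(1)}\le p\,(2d-1).
\]
\emph{In particular, the genera that occur are exactly those with $d\le g\le\frac12\big(p(2d-1)-1\big)$.}

\head{Proof.} The inequalities are necessary, by \textbf{2.2.} and \textbf{2.4.}

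Conversely, take a separable odd polynomial of degree $2d-1$, and multiply it by a general constant. The resulting polynomial $A$ has no critical value in $\FF_p$. So $A^p-A$ has $p(2d-1)$ simple roots, and we can choose $g$ nonzero ones $b_i$ with distinct squares.

Choose positive integers $k_i$ reducing to $A(b_i)$. Since $p$ is odd, their parities can be prescribed. We choose these parities, and $m_i\in\{1,2\}$, as in the proof of \textbf{4.3.} By \textbf{3.5.} there is a separable morphism to $X_t$ of type $\gamma$, for which $\pi^*\xi$ is the class of $A(s)$. As $d\le g$, it is $d$-osculating.

The existence of such a cover, of this degree, is a constructible condition on $\lambda$. So it holds for all but finitely many elliptic curves over $\KK$, with any ordering of their half-periods. One of these curves has an isogeny to $X$ of degree prime to $2p$, and we compose with it. $\blacksquare$

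\head{Remark 5.5.} Two questions remain open. For $d\ge2$, we have not determined the degrees in which a given type occurs. For $d=1$ and the finitely many special curves excluded in \textbf{4.2.}, we have only the upper bound \textbf{5.1.}(1).

\end{document}
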